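\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\iso}{\rightsquigarrow}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\begin{document}

\title[Attractive chains and finitary isomorphism]{Attractive regular stochastic chains:\\ invertible perfect simulation and finitary isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an attractive regular kernel has a unique compatible stationary chain if and only if its maximum phase, together with an independent i.i.d.\ process of arbitrarily small entropy, is finitarily isomorphic to a finite alphabet i.i.d.\ process. The isomorphism reads only the past of the i.i.d.\ source, so it is an invertible coupling-from-the-past algorithm. We then show that the auxiliary process cannot be removed: there is an attractive regular kernel on three letters whose unique chain is not finitarily isomorphic to any i.i.d.\ process. In particular, i.i.d.\ direct factors cannot be cancelled from finitary isomorphisms.
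\end{abstract}

\maketitle

\section{Introduction}

A chain of infinite order, or $g$-measure, is a stationary process whose transition probabilities may involve its entire past. One kernel can admit several stationary chains, even when it is regular (continuous and bounded away from zero) and attractive (monotone in the past). This was discovered by Bramson and Kalikow \cite{BK}. Our question is how close to an i.i.d.\ process the chain must be when no such phase transition occurs.

Gallo and Takahashi \cite{GT} proved that, for attractive regular kernels, uniqueness is equivalent to being a finitary coding of a countable alphabet i.i.d.\ process, and also to concentration of measure at exponential rate. Their coding is a coupling-from-the-past (CFTP) algorithm \cite{PW}. They obtained a finite input alphabet for the original Bramson--Kalikow model. Related results for random fields are due to Harel and Spinka \cite{HS} and to Chazottes, Gallo and Takahashi \cite{CGT}.

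The strongest conclusion known to us comes from a general theorem of Meyerovitch and Spinka \cite[Theorem 1.2]{MS}. If a finite-valued process $\X$ is a finitary coding of an i.i.d.\ process, then it can be joined with a process $\X'$ of arbitrarily small entropy so that $(\X,\X')$ is finitarily isomorphic to a finite alphabet i.i.d.\ process. That theorem does not assert that $\X'$ is i.i.d., or that it is independent of $\X$, or that the coding reads only the past.

One would like to dispense with $\X'$. Rudolph \cite{R} asked, and Smorodinsky \cite{S} conjectured, that every finitary coding of an i.i.d.\ process be finitarily isomorphic to an i.i.d.\ process. Gabor \cite{G} refuted this with a process in which periodic repetitions of typical words are too likely. His obstruction does not apply to regular kernels, because a change of past multiplies the probability of a word of length $n$ by only $e^{o(n)}$.

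We settle the question for the class of attractive regular kernels. First, uniqueness is equivalent to the existence of a finitary isomorphism from an i.i.d.\ process onto $\X\times\V$, where $\V$ is a prescribed i.i.d.\ process, independent of $\X$, of arbitrarily small entropy. The isomorphism reads only the past of its input. Second, this is optimal: we construct an attractive regular kernel whose unique chain $\X$ is not itself finitarily isomorphic to an i.i.d.\ process.

Several ideas are borrowed. Revealing a process in layers of small total excess entropy, with one relative isomorphism for each layer, is the strategy of \cite{MS}. Our relative isomorphism is an exact version of the stack coding of Duda \cite{D}, used to recover spent randomness as in bits-back coding \cite{TBB}. Its analysis recalls Meshalkin's code \cite{Me}. The counterexample uses a cascade of scales, as in \cite{BK}, and the random monotone functions of Talagrand \cite{T}. As in \cite{G}, a finite piece of a hypothetical code is defeated at much larger scales.

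Definitions are collected in Section \ref{sec:def}, and the theorems are stated in Section \ref{sec:results}. Section \ref{sec:sampler} describes the Recycling Sampler, which provides the relative isomorphism. The proofs occupy Section \ref{sec:proof}.

\section{Notation and standard definitions}\label{sec:def}

\paragraph{\bf Notation}
Processes are stationary and indexed by $\Z$, with time running from left to right. We write $X_I$, $X_{<n}$ and $X_{\le n}$ for restrictions of $\X$, and $\X\times\V$ for the independent joining. Shannon entropy is $H$, entropy rate is $h$, and $h(\xi|\omega)=h(\omega,\xi)-h(\omega)$. All letters of a finite alphabet i.i.d.\ process have positive probability. A function is \emph{almost continuous} if its restriction to some set of full measure is continuous.

\smallskip
\paragraph{\bf Kernels and extreme phases}
Let $A$ be a finite totally ordered set. A \emph{kernel} assigns a law $P(\cdot|x)$ on $A$ to every past $x\in A^{\{\ldots,-2,-1\}}$. A process $\X$ is \emph{compatible} with $P$ if $\P(X_0=a|X_{<0})=P(a|X_{<0})$ a.s. The kernel is \emph{continuous} if each $P(a|\cdot)$ is continuous, and \emph{regular} if in addition it is bounded away from zero. It is \emph{attractive} if each $\sum_{b\ge a}P(b|\cdot)$ is non-decreasing for the coordinatewise order.

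For an attractive continuous kernel, start a chain at time $m$ from the smallest or the largest past. As $m\to-\infty$, these chains converge in law to compatible stationary chains $\X^{\min}$ and $\X^{\max}$ \cite{Hu}.

\smallskip
\paragraph{\bf Finitary and one-sided maps}
A \emph{coding} is a measurable, shift-equivariant map carrying the law of one process to that of another. We allow a process to be a countable family of discrete-valued processes. A coding is \emph{finitary} if, for each discrete output coordinate, almost every input lies in a cylinder on which that coordinate is a.s.\ constant. A \emph{finitary isomorphism} is an invertible finitary coding with finitary inverse.

A coding is \emph{one-sided} if its output at time $0$ is a function of its input at times $\le0$. We write
\[
\mathbf Y\iso\mathbf Z
\]
if there is a one-sided finitary isomorphism from $\mathbf Y$ onto $\mathbf Z$. The inverse need not be one-sided. The relation $\iso$ is transitive.

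Suppose that the input $\W$ of a one-sided coding is i.i.d. If the output at time $0$ is a.s.\ constant given a value of $W_{[-r,r]}$, then by independence it is a.s.\ constant given the corresponding value of $W_{[-r,0]}$. So a one-sided finitary coding is a CFTP algorithm: it reads $W_0,W_{-1},\ldots$ up to an a.s.\ finite stopping time.

\smallskip
\paragraph{\bf Concentration at exponential rate}
For $f:A^n\to\mathbb R$, let $\delta_jf$ be the largest change of $f$ caused by changing coordinate $j$. As in \cite{GT}, $\X$ has \emph{concentration of measure at exponential rate} if there are a constant $C$ and a positive function $g$ such that, for all $n$, $f$ and $\epsilon>0$,
\[
\P\big(|f(X_{[1,n]})-\E f(X_{[1,n]})|>\epsilon\big)\le C\exp\{-g(\epsilon,\|\delta f\|_1)/\|\delta f\|_2^2\}.
\]

\section{Main results}\label{sec:results}

\begin{theo}\label{theo:main}
For an attractive regular kernel $P$, the following assertions are equivalent.
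\begin{enumerate}
\item Exactly one stationary chain is compatible with $P$.
\item We have $\W\iso\X^{\max}\times\V$ for all i.i.d.\ processes $\V$ and $\W$, on finite alphabets of at least three letters, such that $h(\W)=h(\X^{\max})+h(\V)$.
\item $\X^{\max}$ has concentration of measure at exponential rate.
\end{enumerate}
\end{theo}

By \cite[Theorem 1]{GT}, each of (1) and (3) is equivalent to $\X^{\max}$ being a finitary coding of a countable alphabet i.i.d.\ process, and (2) clearly implies this. So Theorem \ref{theo:main} follows from the next result, in which zero transition probabilities are allowed.

\begin{theo}\label{theo:iso}
Let $P$ be attractive and continuous, with a unique compatible stationary chain $\X$. Let $\V$ and $\W$ be i.i.d.\ on finite alphabets of at least three letters, with $h(\W)=h(\X)+h(\V)$. Then $\W\iso\X\times\V$.
\end{theo}

No continuity rate is assumed. The theorem therefore covers the whole uniqueness regime of the Bramson--Kalikow models and of the binary auto-regressive models considered in \cite{GT}. Discarding $\V$ gives the following statement about simulation.

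\begin{coro}
For $P$ as in Theorem \ref{theo:iso}, the chain $\X$ can be sampled by CFTP from every finite alphabet i.i.d.\ process with at least three letters and entropy larger than $h(\X)$.
\end{coro}

Finite alphabet i.i.d.\ processes of equal entropy are finitarily isomorphic \cite{KS}. Hence two-letter processes $\V$ and $\W$ are also allowed in Theorem \ref{theo:iso} if one does not ask for a one-sided map.

\smallskip
\paragraph{\bf Removing the auxiliary process}
The entropy of $\V$ can be as small as we please, but it cannot be zero, even for two-sided maps.

\begin{theo}\label{theo:counter}
There is an attractive regular kernel on $\{0,1,2\}$ with a unique compatible stationary chain $\X$, such that $\X$ is not finitarily isomorphic to any i.i.d.\ process on a finite or countable alphabet.
\end{theo}

Together with Theorem \ref{theo:iso} and \cite{KS}, this shows that cancellation fails.

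\begin{coro}
There are a process $\X$ and an i.i.d.\ process $\W$ which are not finitarily isomorphic, although $\X\times\V$ and $\W\times\V$ are finitarily isomorphic for every non-constant finite alphabet i.i.d.\ process $\V$.
\end{coro}

The mechanism behind Theorem \ref{theo:counter} is as follows. A finitary isomorphism with an i.i.d.\ source provides a word $w$ that forces a source word, which in turn forces the central letter of $w$. So two copies of the chain with the same source near an occurrence of $w$ agree at its centre. If their transition probabilities differ at many such centres, the difference must be absorbed by the letters \emph{around} the centres. Our kernel reads these surrounding letters, but not the centres, and turns the discrepancy into different transition probabilities at the next smaller scale. The discrepancy thus descends through the scales without dying out.

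The construction uses the third letter. We do not decide whether there is a binary attractive example.

\section{The Recycling Sampler}\label{sec:sampler}

The sampler converts one process into another of the same entropy, relative to a common base. It keeps all unused randomness in a single real number.

\smallskip
\paragraph{\bf Clock and streams}
Let $\M$ be i.i.d.\ on $\{0,1\}$ with $\P(M_0=1)=\varepsilon\in(0,1)$. Define $\tau_n\in[0,1]$ by
\[
\tau_n=(1-\varepsilon)\tau_{n-1}\ \text{ if }M_n=0,\qquad \tau_n=1-\varepsilon+\varepsilon\tau_{n-1}\ \text{ if }M_n=1.
\]
Then $\tau_n$ is uniformly distributed and is a continuous function of $M_{\le n}$. For an interval $I\subset[0,1]$ and an integer $i\ge1$, put
\[
G_I=\{n:\tau_n\in I\},\qquad \Theta_i=\{n:M_{n-i+1}=\cdots=M_n=1\}.
\]
Let $\nu$ be a law on a finite alphabet of at least two letters. The \emph{stream} $\nu^I$ is an i.i.d.\ process with marginal $\nu$ whose letters outside $G_I$ are replaced by blanks. When a stream appears in a list of processes, its underlying i.i.d.\ process is independent of all the others.

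\smallskip
\paragraph{\bf Layers}
A \emph{base} is a finite-valued process $\omega$ having $\M$ as a component. Fix $i$, call the points of $\Theta_i$ \emph{resets}, and let $\sigma(n)$ be the last reset $\le n$. A finite-valued process $\xi$ is a \emph{layer} over $\omega$ if $(\omega,\xi)$ is ergodic and
\[
\P(\xi_0=a\,|\,\omega,\xi_{<0})=\kappa(a\,|\,\xi_{[\sigma(0),0)},\omega_{\le0}),
\]
where, for each finite word $w$, the law $\kappa(\cdot|w,\omega_{\le0})$ is almost continuous in $\omega_{\le0}$. A constant process is a layer.

\begin{prop}\label{prop:exchange}
Let $\xi$ and $\zeta$ be layers over $\omega$ with the same resets, and let $\nu^I$ and $\tilde\nu^J$ be streams with $|I|,|J|>0$. If
\begin{equation}\label{eq:balance}
h(\xi|\omega)+|I|H(\nu)=h(\zeta|\omega)+|J|H(\tilde\nu),
\end{equation}
then $(\omega,\xi,\nu^I)\iso(\omega,\zeta,\tilde\nu^J)$ by a map that leaves $\omega$ unchanged.
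\end{prop}

We describe the map here and prove the proposition in Section \ref{sec:exchange}.

\smallskip
\paragraph{\bf Batches}
Let $\epsilon_k$ be a small fixed multiple of $2^{-k^2}$, $k\ge1$. Take intervals $\Lambda_k$ of length $\epsilon_k$, placed side by side in $I$ for odd $k$ and side by side in $J$ for even $k$. Integers $i<i_1<i_2<\cdots$ will be chosen in the proof. Set
\[
\Gamma_k=\Theta_{i_k}\setminus\Theta_{i_k+1},\qquad n_k=\lceil1/\P(0\in\Gamma_k)\rceil,\qquad s_k=\lceil\epsilon_kn_k\rceil .
\]
A point $\gamma\in\Gamma_k$, with predecessor $\gamma^-$ in $\Gamma_k$, is \emph{active} if $[\gamma^-,\gamma)$ contains at least $s_k$ points of $G_{\Lambda_k}$. Its \emph{batch}, of level $k$, consists of the first $s_k$ points of $G_{\Lambda_k}$ in $[\gamma,\infty)$. Each batch ends before the next active point of the same level.

Input letters in batches of odd level are entered late, all at once. Output letters in batches of even level are produced early, all at once. Precisely, the \emph{input} $\alpha_n$ lists:
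\begin{itemize}
\item the $\nu$-letter at $n$, if $n\in G_I$ lies in no odd batch;
\item if $n$ is a reset, the word $\xi_{[\sigma(n-1),n)}$ and the $\nu$-letters of all odd batches whose last site lies in $[\sigma(n-1),n)$.
\end{itemize}
The \emph{output} $\beta_n$ lists:
\begin{itemize}
\item $\zeta_n$, and the $\tilde\nu$-letter at $n$ if $n\in G_J$ lies in no even batch;
\item if $n$ is active of even level $k$, the $s_k$ letters of $\tilde\nu^J$ to be placed on its batch.
\end{itemize}
The schedule up to time $n$ is a finitary function of $M_{\le n}$. Hence
\[
(\omega,\xi,\nu^I)\iso(\omega,\alpha)\qquad\text{and}\qquad(\omega,\beta)\iso(\omega,\zeta,\tilde\nu^J).
\]

\smallskip
\paragraph{\bf The recursion}
Given $\omega$, the $\alpha_n$ are independent, with laws $\mathsf p_n$ determined by $\omega_{\le n}$. The law $\mathsf q_n$ of $\beta_n$ given $(\omega,\beta_{<n})$ is determined by $\omega_{\le n}$ and $\beta_{[\sigma(n),n)}$. These laws are almost continuous in $\omega$. They live on finite sets, which we order lexicographically. The sampler has a state $v_n\in[0,1)$ and obeys
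\begin{equation}\label{eq:stack}
\sum_{a<\alpha_n}\mathsf p_n(a)+\mathsf p_n(\alpha_n)\,v_{n-1}=\sum_{b<\beta_n}\mathsf q_n(b)+\mathsf q_n(\beta_n)\,v_n .
\end{equation}
Once $\mathsf p_n$ and $\mathsf q_n$ are known, \eqref{eq:stack} determines $(\beta_n,v_n)$ from $(\alpha_n,v_{n-1})$, and conversely.

\section{Proof of the results}\label{sec:proof}

\subsection{Proof of Proposition \ref{prop:exchange}}\label{sec:exchange}

We must show that $(\omega,\alpha)\iso(\omega,\beta)$.

\smallskip
\emph{Step 1: a stationary solution.}
Condition on $\omega$, and start \eqref{eq:stack} at a reset $m$ with $v_{m-1}$ uniform and independent of $\alpha$. By induction on $n\ge m$, the left side of \eqref{eq:stack} is uniform and independent of $\beta_{[m,n)}$. So $\beta_n$ has conditional law $\mathsf q_n$, and $v_n$ is uniform and independent of $(\beta_{[m,n]},\alpha_{>n})$.

From a later reset onwards, this evolution has the same law as the one started there. Letting $m\to-\infty$, Kolmogorov's extension theorem gives a stationary process $(\omega,\alpha,\beta,v)$ satisfying \eqref{eq:stack}. The marginals $(\omega,\alpha)$ and $(\omega,\beta)$ have the prescribed laws, which are ergodic, and each $v_n$ is uniform.

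\smallskip
\emph{Step 2: forgetting the state.}
Write $\Delta S_n=S_n-S_{n-1}$, and define
\[
\Delta S_n=\log\mathsf q_n(\beta_n)-\log\mathsf p_n(\alpha_n),\qquad S_0=0,\qquad D_n=-\log\min(v_n,1-v_n).
\]
For fixed letters $\alpha_n,\beta_n$, equation \eqref{eq:stack} defines an affine map $\psi_n:v_{n-1}\mapsto v_n$ of slope $e^{-\Delta S_n}$. Call $[m,N]$ a \emph{forward interval} if $m$ is a reset and $S_n-S_{m-1}>D_n$ for $m\le n\le N$. In that case
\begin{equation}\label{eq:nocut}
\psi_n\circ\cdots\circ\psi_m([0,1])\subset(0,1)\qquad(m\le n\le N),
\end{equation}
because this image contains $v_n$ and has length less than $e^{-D_n}$. If \eqref{eq:nocut} holds for some word $\beta_{[m,N]}$, then the recursion produces that word from every value of $v_{m-1}$.

Consider the event that, for every $N$, some reset $m\le N$ and some word satisfy \eqref{eq:nocut}. It is a shift-invariant event of $(\omega,\alpha)$, so its probability is $0$ or $1$. Suppose that
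\begin{equation}\label{eq:goal}
\text{with positive probability, every finite set lies in a forward interval.}
\end{equation}
Then the probability is $1$, and $\beta_N$ is a function of $(\omega,\alpha)_{\le N}$. This function is finitary. Indeed, \eqref{eq:nocut} consists of finitely many strict inequalities between almost continuous quantities, so it persists a.s.\ on a cylinder.

Similarly, call $[N,m]$ a \emph{backward interval} if $S_{n-1}-S_m>D_{n-1}$ for $N\le n\le m$. Then $\psi_n^{-1}\circ\cdots\circ\psi_m^{-1}([0,1])\subset(0,1)$ for these $n$. All the laws $\mathsf p_n$ and $\mathsf q_n$ are known from $(\omega,\beta)$. The same argument therefore shows that $\alpha$ is a finitary function of $(\omega,\beta)$, provided \eqref{eq:goal} holds for backward intervals.

\smallskip
\emph{Step 3: choice of the batches.}
The \emph{information} of a stream letter is minus the logarithm of its probability. It lies between two positive constants $c$ and $C$. The information of a layer letter is defined in the same way, conditionally on $\omega$ and on the past of the layer. Thus $\Delta S_n$ is the information listed in $\alpha_n$ minus that listed in $\beta_n$.

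Let $\Delta S_n^*$ be the information of the input letters located at $n$ minus that of the output letters located at $n$, with $S_0^*=0$. Let $B_n^0$ be the information of $\xi_{[\sigma(n),n]}$. The ergodic theorem for the two marginals and \eqref{eq:balance} give $S_n^*=o(|n|)$ and $B_n^0=o(|n|)$ a.s.

For $k\ge1$, let $B_n^k$ be the information of the batch letters of level $k$ that are waiting after step $n$. For odd $k$ these are located at times $\le n$ and not yet entered. For even $k$ they are already produced and located at times $>n$. Then
\[
\Delta S_n=\Delta S_n^*-\sum_{k\ge0}\Delta B_n^k .
\]
For $k\ge1$ we have $0\le B_n^k\le Cs_k$. Also $\E|\Delta B_n^k|\le2C\epsilon_k$, by stationarity, since each letter starts and stops waiting at most once.

We choose $i_1,i_2,\ldots$ successively so that, as $k\to\infty$:
\begin{itemize}
\item[(a)] on $[-4n_k,4n_k]$, the oscillation of $S+B^k$ and the maximum of $D$ are $o(s_k)$ in probability;
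\item[(b)] with probability tending to $1$, every interval of length $2n_k$ in $[-6n_k,4n_k]$ contains at least $s_k$ points of $G_{\Lambda_k}$.
\end{itemize}
To see that this is possible, fix $i_1,\ldots,i_{k-1}$ and let $i_k\to\infty$. Then $s_k/n_k\to\epsilon_k$, and the ergodic theorem gives (b). The contributions of $S^*,B^0,\ldots,B^{k-1}$ and $D$ to (a) are $o(n_k)$ in probability. This is uniform in the later choices, since it uses only the bounds on $B^1,\ldots,B^{k-1}$, the laws of $(\omega,\xi,\nu^I)$ and $(\omega,\zeta,\tilde\nu^J)$, and a union bound over the uniform variables $v_n$. Finally, the levels above $k$ have expected total variation at most $2C(8n_k+1)\sum_{l>k}\epsilon_l=o(s_k)$.

\smallskip
\emph{Step 4: proof of \eqref{eq:goal}.}
The set $\Gamma_k$ marks the occurrences in $\M$ of the word $01^{i_k}$, which cannot overlap itself. So $\Gamma_k/n_k$ converges in law to a Poisson process of rate one.

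Let $k$ be odd. With probability tending to $e^{-10}$, $\Gamma_k$ has exactly one point in $[-6n_k,4n_k]$, and it lies in $[-4n_k,-3n_k]$. We work on this event, up to events of vanishing probability. By (b), the point is active and its batch ends before $-n_k$. The batch is then entered at a reset $m\le-n_k/2$. We have $B_{m-1}^k\ge cs_k$, and $B^k=0$ on $[m,n_k]$. By (a), $[m,n_k]$ is a forward interval.

For even $k$, ask instead that the only point $m$ of $\Gamma_k$ in $[-6n_k,4n_k]$ lie in $[3n_k,4n_k]$. By (b), $m$ is active and $B^k=0$ on $[-2n_k,m)$. Moreover $B_m^k\ge c(s_k-1)$. By (a), $[-n_k,m]$ is a backward interval.

Each of these two situations occurs for infinitely many $k$ with probability at least $e^{-10}$. This proves \eqref{eq:goal} for both kinds of interval. \qed

\subsection{Proof of Theorem \ref{theo:iso}}

One-sided finitary isomorphisms between i.i.d.\ processes go back to del Junco \cite{dJ}. The form we need follows quickly from Proposition \ref{prop:exchange}.

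\begin{lemma}\label{lem:iid}
If $\W$ and $\W'$ are i.i.d.\ on finite alphabets of at least three letters and $h(\W)=h(\W')$, then $\W\iso\W'$.
\end{lemma}

\begin{proof}
Suppose first that both have a letter of probability $\varepsilon$. They are then relabellings of $(\M,\nu^I)$ and $(\M,\tilde\nu^I)$, with $I=[0,1-\varepsilon]$ and $H(\nu)=H(\tilde\nu)$. Proposition \ref{prop:exchange} applies with constant layers.

In general, let $p$ be a letter probability of $\W$. For small $\varepsilon$, the vector $(p,\varepsilon,1-p-\varepsilon)$ has entropy below $h(\W)$. Split its last entry into finitely many pieces to reach entropy $h(\W)$. Do the same for $\W'$ with the same $\varepsilon$, and apply the first case three times.
\end{proof}

Choose $\M$ with $\eta:=h(\V)-h(\M)>0$, and laws $\nu,\tilde\nu$ with $H(\nu)=h(\X)+\eta$ and $H(\tilde\nu)=\eta$. By Lemma \ref{lem:iid}, it suffices to prove
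\begin{equation}\label{eq:target}
(\M,\nu^{[0,1]})\iso\X\times(\M,\tilde\nu^{[0,1]}).
\end{equation}

Let $\U$ be i.i.d.\ uniform on $[0,1)$ and independent of $\M$. A chain with past $x$ at time $n$ takes the letter $a$ when $U_n$ falls in
\[
Q(a|x)=\Big[\sum_{b<a}P(b|x),\ \sum_{b\le a}P(b|x)\Big).
\]
By attractiveness this rule is monotone in $x$. Let $X^{m,-}\le X^{m,+}$ be the chains run from time $m$ on, from the two extreme pasts. As $m\to-\infty$ they converge monotonically to ordered copies of $\X^{\min}$ and $\X^{\max}$. These have the same law, so they coincide, and we take their common value as $\X$. By continuity of $P$, we have $U_n\in Q(X_n|X_{<n})$ a.s.

Let $\sigma_k(n)$ be the last point of $\Theta_{j_k}$ that is $\le n$, and put
\[
\xi_n^k=\big(X_n^{\sigma_k(n),-},\,X_n^{\sigma_k(n),+}\big),\qquad\omega^k=(\M,\xi^1,\ldots,\xi^{k-1}).
\]
We take $j_k$ growing so fast that
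\begin{equation}\label{eq:small}
\sum_k\P\big(\xi_0^k\ne(X_0,X_0)\big)<\infty,\qquad\sum_kH(\xi_0^k|X_0)<\eta .
\end{equation}
The letter $X_n$ can be read from the first $\xi_n^k$ with equal entries. So $\X$ is a one-sided finitary function of $(\xi^k)_{k\ge1}$.

\begin{lemma}
The process $\xi^k$ is a layer over $\omega^k$ and over $(\omega^k,\X)$, with resets $\Theta_{j_k}$.
\end{lemma}

\begin{proof}
Let $\omega$ be either base. The pair $(\omega,\xi^k)$ is ergodic, being a coding of $(\M,\U)$. Besides $M_n$, the letter $\omega_n$ records which cell of a finite partition of $[0,1)$ into intervals contains $U_n$. The partition is determined by $M_n$ and $\omega_{<n}$. The endpoints of this cell $Q_n$ are almost continuous functions of $\omega_{\le n}$, and $|Q_n|>0$ a.s.

Let $Y_n$ be the relative position of $U_n$ in $Q_n$. Given $(\M,U_{<n})$, it is uniform and independent of $\omega_n$, whose law depends only on $(\M,\omega_{<n})$. By induction on $N$, the variables $Y_m,\ldots,Y_N$ are i.i.d.\ uniform and independent of $(\M,\omega_{\le N})$. Hence, given $\omega$, the $U_n$ are independent and uniform on the $Q_n$. Since $\xi^k_{<n}$ is a function of $(\M,U_{<n})$,
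\[
\P\big(\xi_n^k=(a,b)\,|\,\omega,\xi_{<n}^k\big)=\frac{|Q_n\cap Q(a|x^-)\cap Q(b|x^+)|}{|Q_n|},
\]
where $x^-$ and $x^+$ are the extreme pasts followed by the two components of $\xi^k_{[\sigma_k(n),n)}$.
\end{proof}

Let $\eta_k=h(\xi^k|\omega^k)$ and $\eta_k'=h(\xi^k|\omega^k,\X)$. Since $\X$ is independent of $\M$, the chain rule and \eqref{eq:small} give
\[
h(\X)+\sum_{k\le N}\eta_k'-\sum_{k\le N}\eta_k=h(\X|\omega^{N+1})\le H(X_0|\xi_0^N)\longrightarrow0 .
\]
Also $\sum_k\eta_k'<\eta$ by \eqref{eq:small}. Choose $u_k>0$ with $\sum_k(\eta_k'+u_k)=\eta$. Then $\sum_k(\eta_k+u_k)=H(\nu)$. So there are two partitions $(I_k)$ and $(I_k')$ of $[0,1)$ into intervals, and intervals $J_k$, with
\[
|I_k|H(\nu)=\eta_k+u_k,\qquad|J_k|H(\tilde\nu)=u_k,\qquad|I_k'|H(\tilde\nu)=\eta_k'+u_k .
\]
Proposition \ref{prop:exchange}, with one of the layers constant, gives
\begin{align}
(\omega^k,\nu^{I_k})&\iso(\omega^k,\xi^k,\tilde\nu^{J_k}),\label{eq:build}\\
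(\omega^k,\X,\xi^k,\tilde\nu^{J_k})&\iso(\omega^k,\X,\tilde\nu^{I_k'}).\label{eq:erase}
\end{align}

Split $\nu^{[0,1]}$ into the streams $\nu^{I_k}$ and apply \eqref{eq:build} for $k=1,2,\ldots$ in turn. Step $k$ uses only $\omega^k$ and a fresh stream. Given $\omega^k$, its output is therefore independent of the streams produced earlier, and the joint law is the intended one. The inverse recovers $\nu^{I_k}$ from $(\omega^{k+1},\tilde\nu^{J_k})$. In both directions each coordinate involves finitely many finitary maps. Thus
\[
(\M,\nu^{[0,1]})\iso\big(\M,(\xi^k)_k,(\tilde\nu^{J_k})_k\big).
\]

Next compute $\X$ from the $\xi^k$, apply every map \eqref{eq:erase}, and keep only $\M$, $\X$ and the streams $\tilde\nu^{I_k'}$. This is one-sided and finitary. Its inverse applies the inverses of \eqref{eq:erase} for $k=1,2,\ldots$ in turn, recovering $\xi^k$ before it is needed in the next base. The inverse is finitary, and by the argument just given it carries the law of $(\M,\X,(\tilde\nu^{I_k'})_k)$ to that of $(\M,\X,(\xi^k)_k,(\tilde\nu^{J_k})_k)$. Merging the streams $\tilde\nu^{I_k'}$ into $\tilde\nu^{[0,1]}$ gives \eqref{eq:target}. \qed

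\subsection{Proof of Theorem \ref{theo:counter}}

This part is independent of the preceding proofs. We will twice use the following form of Hoeffding's inequality \cite[Theorem 2.1]{J}. Suppose that $N$ variables with values in $[0,1]$ can be split into $\chi$ classes, each consisting of mutually independent variables. Then their sum deviates from its mean by at least $u$, in a given direction, with probability at most
\begin{equation}\label{eq:janson}
\exp\{-2u^2/(\chi N)\}.
\end{equation}

\paragraph{\bf The kernel}
For $j\ge1$ put
\[
r_j=3^j,\quad\lambda_j=3^{-4^j},\quad t_j=3^{5^j},\quad m_j=3^{6^j},\quad q_j=7^j,\quad p_j=3^{-q_j},\quad\ell_j=m_j/p_j .
\]
Note that $\lambda_{j+1}=\lambda_j^4$ and $p_{j+1}=p_j^7$. In the list
\[
2^{r_j},\quad1/\lambda_j,\quad t_j,\quad m_j,\quad1/p_j,
\]
any fixed power of one term, even taken at index $j+1$, is negligible compared with the next term as $j\to\infty$. We use this without comment.

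Let $x\in\{0,1,2\}^\Z$. Call $n$ a \emph{$j$-centre} if $x$ equals $2$ throughout $[n-r_j-q_j,n-r_j)$. Let $\cC_j$ be the set of $j$-centres, and put
\[
\cN_j=\{n+d:n\in\cC_j,\ 0<|d|\le r_j\},\qquad\cN_{\le j}=\cN_1\cup\cdots\cup\cN_j .
\]
The \emph{$j$-marks} of $x$ over an interval $I$ form the set of triples
\[
\cM_j(x,I)=\{(n,d,v):n\in I\cap\cC_j,\ 0<|d|\le r_j,\ v\in\{0,1,2\},\ v\le x_{n+d}\}.
\]
This set increases with $x$. It records the $j$-centres in $I$ and the letters around each of them. For a set $a$ of triples, $a-n$ denotes its translate in the first coordinate.

Let $\phi_j$ be a non-decreasing $\{0,1\}$-valued function of finite sets of triples, to be chosen in Lemma \ref{lem:hash}. Define
\begin{align}
f_j(n)&=\phi_j\big(\cM_j(x,[n-r_j-\ell_j,n-r_j))-n\big),\notag\\
b(n)&=\frac13+\sum_{j\ge1}\lambda_j\max\big(f_j(n),\one\{n\in\cN_{\le j}\cup\cC_j\}\big).\label{eq:bias}
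\end{align}
Each term of the series is a non-decreasing function of finitely many coordinates of $x_{<n}$, and $1/3\le b(n)\le2/3$. Therefore
\[
P(2|x_{<0})=\tfrac13,\qquad P(1|x_{<0})=\tfrac23b(0),\qquad P(0|x_{<0})=\tfrac23(1-b(0))
\]
is an attractive regular kernel, with all transition probabilities at least $2/9$.

Let $\X$ be any compatible stationary chain. On an enlarged probability space we can write
\[
X_n=2\ \text{ if }Z_n=1,\qquad X_n=\one\{Y_n\le b(n)\}\ \text{ if }Z_n=0 .
\]
Here $Z_n$ is Bernoulli$(1/3)$, $Y_n$ is uniform on $[0,1]$ and independent of $Z_n$, and $U_n=(Z_n,Y_n)$ is independent of $(X_{<n},U_{<n})$. The sets $\cC_j$ and $\cN_j$ are functions of $\mathbf Z$.

\begin{lemma}\label{lem:local}
The variables $f_j(n)$ and $X_n\one\{n\in\cN_j\}$ are fixed functions of $\mathbf Z$ and $(Y_i)_{i\in\cN_{\le j}}$. The variable $f_j(n)$ involves only times in $[n-2\ell_j,n]$. The $j$-marks at $n$ do not depend on the choice of $\phi_j,\phi_{j+1},\ldots$, and for $j\ge2$ they involve only times within $3\ell_{j-1}$ of $n$. The compatible stationary chain is unique.
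\end{lemma}

\begin{proof}
If $n\in\cN_j$, every maximum in \eqref{eq:bias} with index at least $j$ equals $1$. So $X_n\one\{n\in\cN_j\}$ is determined by $Z_{[n-2r_j-q_j,n]}$, by $f_1(n),\ldots,f_{j-1}(n)$, and by $Y_n$ when $n\in\cN_j$. In turn, $f_j(n)$ reads only $\cC_j$ and the letters on $\cN_j\cap[n-\ell_j-2r_j,n)$. The assertions about dependence follow by induction on $j$. In particular $b(n)$, and hence $X_n$, is a fixed function of the i.i.d.\ process $\U$. This gives uniqueness.
\end{proof}

Call variables $R_n$ \emph{$j$-local} if $|R_n|\le\one\{n\in\cC_j\}$ and $R_n$ is a function of $\U$ within distance $3\ell_{j-1}$ of $n$. We have $\P(0,d\in\cC_j)\le p_j3^{-|d|}+p_j^2$. So, for large $j$ and any interval $K$ of length $\ell_j$,
\begin{equation}\label{eq:var}
\operatorname{Var}\sum_{n\in K}R_n\le\ell_j\sum_{|d|\le6\ell_{j-1}}\big(p_j3^{-|d|}+2p_j^2\big)\le3m_j .
\end{equation}

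\paragraph{\bf Choice of the functions $\phi_j$}
We take $\phi_j=0$ for small $j$ and choose the others recursively. Let $I=[u-\ell_j,u)$. The mean $\bar\mu_j$ of $|\cM_j(\X,I)|$ depends only on $\phi_1,\ldots,\phi_{j-1}$, and it lies in $[2r_jm_j,6r_jm_j]$. Put $\mu_j=\lfloor\bar\mu_j-m_j^{2/3}\rfloor$. We need three definitions.
\begin{itemize}
\item A subset of $I\times\{0<|d|\le r_j\}\times\{0,1,2\}$ is \emph{admissible} over $I$ if its size lies in $[\mu_j,(1+1/t_j)\mu_j]$.
\item Two sets $a,a'$ of triples are \emph{$j$-far} if $|a\triangle a'|\ge\lambda_{j+1}^2m_j$.
\item The \emph{children} of $I$ are the $1/p_{j-1}$ consecutive intervals of length $\ell_{j-1}$, the first of which starts at $u+r_j$.
\end{itemize}
For large $j$, admissible sets have at most $7r_jm_j$ elements, and there are at most $\exp(m_j^2)$ pairs of them. By \eqref{eq:var}, the variance of $|\cM_j(\X,I)|$ is at most $108r_j^2m_j$. Chebyshev's inequality gives
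\begin{equation}\label{eq:adm}
\P\big(\cM_j(\X,I)\text{ is not admissible}\big)\le m_j^{-1/4}.
\end{equation}

\begin{lemma}\label{lem:hash}
Let $c_0=e^{-17}$. For large $j$ there is a non-decreasing $\phi_j$ such that, for all $j$-far admissible sets $a,a'$ over $I$ and every child $K$ of $I$,
\[
\#\{n\in K:\phi_j(a-n)\ne\phi_j(a'-n)\}\ge c_0\ell_{j-1}.
\]
\end{lemma}

\begin{proof}
By translation it suffices to treat one interval $I$. Write $t=t_j$ and $\mu=\mu_j$. Select each $t$-element set of triples independently with probability $\pi=1/\binom\mu t$. Let $\phi_j(a)=1$ exactly when $a$ contains a selected set.

Fix $a,a'$ and $K$. By symmetry we may assume $|a\setminus a'|\ge\lambda_{j+1}^2m_j/2\ge|a|/t$. Then at most a fraction $(1-1/t)^t\le1/2$ of the $t$-subsets of $a$ lie in $a'$. So at least $1/(2\pi)$ of them do not. Since $\mu\ge2t$, we also have $\binom{|a'|}t\le(1+2/t)^t\binom\mu t\le e^2/\pi$. Hence, for each $n$,
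\[
\P\big(\phi_j(a-n)=1,\ \phi_j(a'-n)=0\big)\ge(1-e^{-1/2})\,e^{-2e^2}\ge2c_0 .
\]
The events at $n$ and $n'$ use disjoint selections unless $n-n'$ is a difference of first coordinates in $a\cup a'$. There are fewer than $m_j^3$ such differences, so a greedy colouring splits $K$ into at most $m_j^3$ classes of independent events. By \eqref{eq:janson}, the required bound fails with probability at most $\exp(-2c_0^2\ell_{j-1}/m_j^3)$. The sum over the at most $\exp(m_j^2)/p_{j-1}$ choices of $(a,a',K)$ is less than $1$ for large $j$.
\end{proof}

The kernel is now fixed.

\smallskip
\paragraph{\bf Descending one scale}
Call a word $w=w_{[-r,r]}$ \emph{free} if it is the restriction of a sequence $x$ with $x_0\ne2$ and $0\notin\bigcup_i\cN_i$. Fix a free word $w$, and let
\[
O_n^j(x)=\one\{n\in\cC_j,\ x_{n+[-r,r]}=w\}.
\]

\begin{lemma}\label{lem:descent}
For all large $j$, depending on $w$, and every interval $I$ of length $\ell_{j+1}$, there is a set $\mathcal G$ of sequences with $\P(\X\notin\mathcal G)\le2^{-j}$ and the following property. Suppose that $x,x'\in\mathcal G$ and that their $(j+1)$-marks over $I$ are $(j+1)$-far. Then all but a fraction $2^{1-j}$ of the children $K$ of $I$ satisfy
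\[
\#\{n\in K:O_n^j(x)\ne O_n^j(x')\}\ge\lambda_{j+1}^2m_j .
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_{j+1}$ and $O_n=O_n^j(\X)$, and assume $r_j>r$. For $e\in\{0,1\}$, let $b^e(n)$ be the right side of \eqref{eq:bias} with the series stopped at index $j$, plus $\lambda\max(e,\one\{n\in\cN_{\le j}\})$. Define $F_n^e$ like $O_n$, but with the single letter $X_n$ recomputed using $b^e(n)$ in place of $b(n)$. Put $\pi_e=\E F_0^e$.

Let $E_n$ be the indicator that $n\in\cC_j$ and $b^e(n)<Y_n\le b^e(n)+2\lambda^4$ for some $e$. Then $\E E_n\le4\lambda^4p_j$. At a $j$-centre, $b^e(n)$ does not involve $f_j$. So $F_n^0$, $F_n^1$ and $E_n$ are $j$-local by Lemma \ref{lem:local}.

\smallskip
\emph{Step 1: the frequency of $w$ responds to $e$.} We claim that
\begin{equation}\label{eq:response}
|\pi_1-\pi_0|\ge\lambda\,p_j\,(2/9)^{2r_j+2}.
\end{equation}
The difference $F_0^1-F_0^0$ has constant sign. It is non-zero exactly when $b^0(0)<Y_0\le b^0(0)+\lambda$ and the event
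\[
\mathcal D=\{0\in\cC_j,\ 0\notin\cN_{\le j},\ Z_0=0,\ X_d=w_d\text{ for }0<|d|\le r\}
\]
occurs. By Lemma \ref{lem:local}, neither $\mathcal D$ nor $b^0(0)$ depends on $Y_0$. Hence $|\pi_1-\pi_0|=\lambda\P(\mathcal D)$.

Consider the cylinder on $[-r_j-q_j-1,r]$ that reads one $0$, then $q_j$ twos, then $r_j-r$ zeros, then $w$. Its probability is at least $p_j(2/9)^{2r_j+2}$. To see that it lies in $\mathcal D$, we must check that $0\notin\cN_i$ for $i\le j$. Membership requires $q_i$ consecutive twos ending in $[-2r_i-1,-1]\setminus\{-r_i-1\}$. For $i=j$, these would contain $-r_j$ or $-r_j-q_j-1$, and both sites carry a zero. For $i<j$ we have $2r_i+1\le r_j$, so the twos would lie inside $w$. This is impossible because $w$ is free. So \eqref{eq:response} holds.

\smallskip
\emph{Step 2: the set $\mathcal G$.} For admissible sets $a,a'$ over $I$, write $e_n=\phi_{j+1}(a-n)$ and $e_n'=\phi_{j+1}(a'-n)$. Let $\mathcal G$ consist of those $x$ for which $a=\cM_{j+1}(x,I)$ is admissible and, for \emph{every} admissible $a'$, all but a fraction $2^{-j}$ of the children $K$ satisfy
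\begin{equation}\label{eq:good}
\Big|\sum_{n\in K}(e_n-e_n')\big(O_n^j(x)-\pi_{e_n}\big)\Big|\le\lambda^2m_j .
\end{equation}

First fix a deterministic admissible pair $a,a'$. Call a child $K$ \emph{bad} if
\[
\Big|\sum_{n\in K}(e_n-e_n')(F_n^{e_n}-\pi_{e_n})\Big|+\sum_{n\in K}E_n>\lambda^2m_j .
\]
By \eqref{eq:var} and the inequalities of Chebyshev and Markov, this has probability at most
\[
12/(\lambda^4m_j)+8\lambda^2\le2^{-j-1}.
\]
The events for alternate children are mutually independent. By \eqref{eq:janson} and a union bound, the probability that some pair has more than a fraction $2^{-j}$ of bad children is at most
\begin{equation}\label{eq:union}
\exp\big(m_{j+1}^2-4^{-j-1}/p_j\big).
\end{equation}

Next, with probability at least $1-p_j$, no $(j+1)$-centre lies within $\ell_j/p_j+2r_{j+1}$ of an endpoint of $I$. On this event take $a=\cM_{j+1}(\X,I)$. Every $n$ in a child of $I$ then satisfies $f_{j+1}(n)=e_n$ and $n\notin\cN_{j+1}\cup\cC_{j+1}$. Therefore
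\[
0\le b(n)-b^{e_n}(n)\le\sum_{i\ge j+2}\lambda_i\le2\lambda^4,\qquad\text{so}\qquad|O_n-F_n^{e_n}|\le E_n .
\]
Thus \eqref{eq:good} holds for every child that is not bad. With \eqref{eq:adm} and \eqref{eq:union}, this gives $\P(\X\notin\mathcal G)\le2^{-j}$ for large $j$.

\smallskip
\emph{Step 3: comparison.} Let $x,x'\in\mathcal G$ have $(j+1)$-far sets of marks $a,a'$. Apply \eqref{eq:good} to $x$ with the test set $a'$, and to $x'$ with the test set $a$. Note that
\[
(e_n-e_n')(\pi_{e_n}-\pi_{e_n'})=(\pi_1-\pi_0)\one\{e_n\ne e_n'\}.
\]
Adding the two sums, we find for all but a fraction $2^{1-j}$ of the children that
\[
\sum_{n\in K}|O_n^j(x)-O_n^j(x')|\ge|\pi_1-\pi_0|\cdot\#\{n\in K:e_n\ne e_n'\}-2\lambda^2m_j .
\]
By Lemma \ref{lem:hash} and \eqref{eq:response}, the right side is at least $\big(c_0\lambda(2/9)^{2r_j+2}-2\lambda^2\big)m_j$. This exceeds $\lambda^2m_j$ for large $j$.
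\end{proof}

\begin{proof}[End of the proof of Theorem \ref{theo:counter}]
Suppose that $\X=\Phi(\W)$, where $\W$ is i.i.d.\ on a finite or countable alphabet and $\Phi$ is a finitary isomorphism. Since $\sum_i2r_ip_i<1/3$, the event $\{X_0\ne2,\ 0\notin\bigcup_i\cN_i\}$ has positive probability. At a typical point of this event, use first that $\Phi$ is finitary and then that $\Phi^{-1}$ is finitary. We obtain integers $r\ge\rho\ge0$, a free word $w$ and a source word $z$ of positive probability such that, a.s.,
\begin{equation}\label{eq:certificate}
X_{[-r,r]}=w\ \Longrightarrow\ W_{[-\rho,\rho]}=z\ \Longrightarrow\ X_0=w_0 .
\end{equation}

Let $\W'$ equal $\W$ at times $\ge0$ and be resampled independently at negative times. Put $\X'=\Phi(\W')$. Since $\Phi$ is finitary,
\begin{equation}\label{eq:merge}
\P(X_n\ne X_n')\longrightarrow0\qquad(n\to+\infty).
\end{equation}
Call an interval of length $\ell_j$ \emph{split} if the $j$-marks of $\X$ and $\X'$ over it are $j$-far.

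Let $n\ge r$ and $r_j\ge r$. If either chain shows $w$ around $n$, then $X_n=X_n'$ by \eqref{eq:certificate}. The $j$-marks at $n$ determine whether $n$ is a $j$-centre and, if it is, all the letters around it. Consequently
\begin{equation}\label{eq:absorb}
O_n^j(\X)\ne O_n^j(\X')\ \Longrightarrow\ \text{the $j$-marks of $\X$ and $\X'$ at $n$ differ.}
\end{equation}

We claim that $I_k=[-\ell_k,0)$ is split with probability tending to $1$. By \eqref{eq:var}, with probability tending to $1$ it contains at least $m_k/2$ $k$-centres of $\X$. If $n<0$ is a $k$-centre of $\X'$, then $z$ does not occur in $\W'$ inside $[n-r_k-q_k,n-r_k)$, because $z$ forces the letter $w_0\ne2$. This last event is independent of $\X$, and its probability tends to $0$ as $k\to\infty$. So the expected number of common $k$-centres in $I_k$ is $o(m_k)$, which proves the claim.

Fix $j_0\ge5$ so large that $r_{j_0}\ge r$ and Lemma \ref{lem:descent} applies for all $j\ge j_0$. For $j=k-1,\ldots,j_0$, let $I_j$ be a uniformly chosen child of $I_{j+1}$, independently of $(\X,\X')$. These intervals all lie in $[r_k,\infty)$. Both chains have the law of $\X$, so Lemma \ref{lem:descent} and \eqref{eq:absorb} give
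\[
\P(I_j\text{ is not split})\le\P(I_{j+1}\text{ is not split})+2\cdot2^{-j}+2^{1-j}.
\]
The error terms sum to at most $1/4$. Hence $I_{j_0}$ is split with probability at least $1/2$ for all large $k$.

If $I_{j_0}$ is split, the two chains differ at some site within $r_{j_0}+q_{j_0}$ of it. Since $I_{j_0}$ is independent of the chains,
\[
\frac12\le(\ell_{j_0}+2r_{j_0}+2q_{j_0})\sup_{n\ge r_k-r_{j_0}-q_{j_0}}\P(X_n\ne X_n').
\]
Letting $k\to\infty$ contradicts \eqref{eq:merge}.
\end{proof}

\end{document}
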